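# Plactic monoids of every Cartan type and the finite basis problem for tropical matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the plactic monoid of every finite root system embeds in a monoid of upper triangular tropical matrices, and so satisfies nontrivial identities. We also prove that every semigroup variety lying between that of the bicyclic monoid and that of the full monoid of $n\times n$ tropical matrices has infinite axiomatic rank. This solves the finite basis problem for plactic monoids of all types and finite ranks, and for triangular and full tropical matrix monoids of all sizes.

## 1. Introduction

Let $\Phi$ be a finite root system with simple roots $(\alpha_i)_{i\in I}$ and a weight lattice $\Lambda$ of finite rank. For dominant $\lambda$, let $B(\lambda)$ be the Kashiwara crystal with highest weight element $b_\lambda$. The *plactic monoid* of $\Phi$ [Li] is
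$$\mathrm{Pl}(\Phi)=\bigsqcup_\lambda B(\lambda).$$
The product $bb'$ is the image of $b\otimes b'$ under the unique isomorphism from its connected component to some $B(\mu)$.

If $B$ is a union of crystals $B(\lambda)$, let $\mathrm{Pl}(B)$ be the submonoid it generates. Equivalently, $\mathrm{Pl}(B)$ is obtained from the free monoid $B^*$ by identifying words that occupy the same position in isomorphic components. The standard crystals give the classical plactic monoids and Lecouvey's symplectic, orthogonal and $G_2$ plactic monoids; see [CGrM].

Cain, Guilherme and Malheiro [CGM] carried this construction over to quasi-crystals. They found that the existence of identities depends on the root system: the hypoplactic monoid of type $C_n$ satisfies no nontrivial identity for $n\ge3$, unlike that of type $A$. We settle, for all finite root systems, the two basic questions about the plactic monoids themselves: whether they satisfy identities, and whether these identities have a finite basis.

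Let $\mathbb T=(\mathbb R\cup\{-\infty\},\max,+)$. Write $M_n(\mathbb T)$ for the multiplicative monoid of $n\times n$ matrices over $\mathbb T$, and $UT_n(\mathbb T)$ for its upper triangular submonoid. Identities, varieties and embeddings are those of semigroups. A variety has *infinite axiomatic rank* if it cannot be defined by identities in a bounded number of variables. Such a variety has no finite basis.

### Previous results

- Johnson and Kambites [JK] embedded each finite rank plactic monoid of type $A$ in some $UT_N(\mathbb T)$. This answered a question of Izhakian and proved the Kubat–Okniński conjecture that these monoids satisfy identities. We know of no such result for the other types.
- Izhakian and Merlet [IM] proved that every $M_n(\mathbb T)$ satisfies a nontrivial identity, following Izhakian and Margolis for $n=2$ and Shitov [Shi] for $n=3$.
- There is no finite basis for the bicyclic monoid (Shneerson [Shn]), for $UT_2(\mathbb T)$ (Chen, Hu, Luo and O. Sapir [CHLS]), or for $UT_3(\mathbb T)$ (Han, Zhang and Luo [HZL]). By [DJK, JK], this covers the classical plactic monoids of ranks $2$ and $3$.
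- The August 2026 status table of Hu, Luo and Volkov [HLV] leaves the finite basis problem open for $UT_n(\mathbb T)$ with $n\ge4$, and for $M_n(\mathbb T)$ with every $n\ge2$. The recent theorems of Jiao and Yue [JY] concern semiring identities, which is a different problem.

### New results

**Theorem A.** Let $\mathbf V$ be a variety that contains the bicyclic monoid and is contained in the variety generated by some $M_n(\mathbb T)$. Then $\mathbf V$ has infinite axiomatic rank.

**Theorem B.** For every finite root system $\Phi$, the monoid $\mathrm{Pl}(\Phi)$ embeds in $UT_N(\mathbb T)$ for some $N$.

**Corollary C.** Each of the following monoids satisfies nontrivial identities, has infinite axiomatic rank, and so has no finite identity basis:

1. $M_n(\mathbb T)$ and $UT_n(\mathbb T)$, for every $n\ge2$;
2. $\mathrm{Pl}(B)$, for every $\Phi$ and every union $B$ of highest weight crystals having at least one edge.

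Item 2 includes the classical plactic monoid of every finite rank $n\ge2$, and the plactic monoids of types $B_n$, $C_n$, $D_n$, $E_6$, $E_7$, $E_8$, $F_4$ and $G_2$.

Theorem A rests on a Ramsey-type statement. A *marking* of a word over an alphabet $\Delta$ is a word over $\Delta\times\{0,1\}$ that projects to it. Factors of words are contiguous and nonempty.

**Theorem D.** Let $n\ge1$ and let $s$ be any infinite word over a finite alphabet. Some factor of $s$ has two distinct markings $U,V$ such that $M_n(\mathbb T)$ satisfies $U\approx V$.

The case $s=aaa\cdots$ is the Izhakian–Merlet theorem. Their proof relies on high powers of matrices. We need Theorem D for words $s$ that contain no squares at all.

Section 2 deduces Theorem A from Theorem D, which is proved in Sections 3 and 4. Section 5 proves Theorem B and Corollary C. Section 6 shows that, in contrast, the type $C$ hypoplactic monoids of [CGM] are finitely based.

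**Sources of ideas.** The use of avoidable words in finite basis problems is due to M. Sapir [Sa]. The convex-geometric view of identities comes from [Pa, DJK]. Splitting into a nonsingular case and a case of smaller factor rank follows [Shi, IM]. Section 5 uses Lusztig's total positivity [Lu2], the geometric lifting of Kashiwara operators [BK, Na], and the chamber ansatz [BZ, MR].

## 2. Theorem D implies Theorem A

Write $P(w)$ for the vector counting the occurrences of each letter in $w$. A word *encounters* $u$ if it has a factor $\theta(u)$, where $\theta$ substitutes nonempty words for letters. A word $u$ is *avoidable* if some infinite word over a finite alphabet does not encounter it. The Zimin words are $Z_k=Z_{k-1}z_kZ_{k-1}$, with $Z_0$ empty.

We use two classical facts; see [Lo].

**(W1)** ([BEM, Zi]) A word in at most $k$ letters is unavoidable if and only if $Z_k$ encounters it.

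**(W2)** For each infinite word $s$ over a finite alphabet, there is a uniformly recurrent infinite word whose factors are all factors of $s$. *Uniformly recurrent* means that every factor recurs with bounded gaps.

The bicyclic monoid consists of the pairs $(\varepsilon,\varphi)$ of nonnegative integers, with product
$$(a,b)(c,d)=\big(a+\max(0,c-b),\ d+\max(0,b-c)\big).$$
The function $\varepsilon-\varphi$ is additive, and
$$\varepsilon(g_1\cdots g_m)=\max_t\Big(\varepsilon(g_t)+\sum_{r<t}(\varepsilon-\varphi)(g_r)\Big).\tag{1}$$

**Lemma 2.1.** If $u$ is unavoidable and the bicyclic monoid satisfies $u\approx v$, then $u=v$.

*Proof.* For a letter $x$, put $S_x(w)=\{P(p): px\text{ is a prefix of }w\}$. Fix a letter $x$ of $u$ and an integer vector $c$ indexed by the letters. Send each letter $a$ to the element with
$$\varepsilon=|c_a|+R\,\delta_{a,x},\qquad \varepsilon-\varphi=c_a,$$
where $R$ is a large integer.

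Comparing $\varepsilon-\varphi$ on $u$ and $v$, for all $c$, gives $P(u)=P(v)$. By (1), comparing $\varepsilon$ shows that $c$ has the same maximum on $S_x(u)$ and $S_x(v)$. Hence these two sets have the same convex hull.

Next,
$$S_{z_j}(Z_k)=\Big\{P(Z_{j-1})+\sum_{l\in L}P(Z_{l-1}z_l): L\subseteq\{j+1,\dots,k\}\Big\}.$$
The vectors $P(Z_{l-1}z_l)$ are linearly independent, so this is the vertex set of a parallelotope.

By (W1), we can write $Z_k=p\,\theta(u)\,p'$. The affine map $P(w)\mapsto P(p\,\theta(w))$ sends $S_x(u)$ injectively into $S_z(Z_k)$, where $z$ is the first letter of $\theta(x)$. So no point of $S_x(u)$ is a convex combination of the others. Each point is therefore a vertex of the common hull, and lies in $S_x(v)$.

Thus $v$ has the letter $x$ at every position where $u$ does. This holds for every $x$, and $|u|=|v|$, so $u=v$. ∎

*Proof of Theorem A, given Theorem D.* Suppose $\mathbf V$ is defined by a set $\Sigma$ of identities, each in at most $k$ variables.

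Up to renaming letters, there are finitely many avoidable words in at most $k$ letters of length at most $2^k$. For each, choose an infinite word that does not encounter it. Let $s$ be the letterwise product of these infinite words, over the product of their finite alphabets. By (W1), every longer word in at most $k$ letters has an avoidable prefix of length $2^k$, since $|Z_k|=2^k-1$. Hence $s$ encounters no avoidable word in at most $k$ letters.

Theorem D gives distinct markings $U,V$ of a factor of $s$ such that $\mathbf V$ satisfies $U\approx V$. Consider the first step that changes $U$ in a derivation of this identity from $\Sigma$. It replaces a factor $\theta(u)$ of $U$ by $\theta(v)$, where $u\ne v$ and either $u\approx v$ or $v\approx u$ belongs to $\Sigma$.

Erasing the marks shows that $s$ encounters $u$. So $u$ is unavoidable. The bicyclic monoid satisfies $u\approx v$, contradicting Lemma 2.1. ∎

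## 3. Products of tropical matrices

The *weight* of a permutation $\pi$ in $X\in M_n(\mathbb T)$ is $\sum_iX(i,\pi(i))$. Let $\operatorname{per}X$ be the maximum weight. Call $X$ *nonsingular* if this maximum is finite and attained by exactly one permutation, and *singular* otherwise.

A product $W=X_1\cdots X_m$ defines a layered graph with vertices $(t,i)$, for $0\le t\le m$ and $1\le i\le n$. The edge from $(t-1,i)$ to $(t,j)$ has weight $X_t(i,j)$. The entry $W(p,q)$ is the maximum weight of a path from $(0,p)$ to $(m,q)$.

Call a path *optimal* if its weight is finite and is maximal among paths with the same endpoints. Subpaths of optimal paths are optimal.

The first lemma is essentially known; compare [Shi, IM].

**Lemma 3.1.** Suppose $W=X_1\cdots X_m$ is nonsingular. Then each $X_t$ is nonsingular. Let $\pi_t$ be its maximizing permutation, and call an edge a *jump* unless it has the form $(t-1,i)\to(t,\pi_t(i))$. Every finite entry of $W$ is attained by a path with at most $n-1$ jumps.

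*Proof.* Let $\sigma$ be the maximizing permutation of $W$. For each $i$, choose an optimal path from $(0,i)$ to $(m,\sigma(i))$. If two of these met, exchanging their tails would give a second maximizing permutation. So they are disjoint, and $\operatorname{per}W\le\sum_t\operatorname{per}X_t$. In particular, each $\operatorname{per}X_t$ is finite.

Choose any maximizing permutations $\pi_t$. Following them gives $n$ disjoint paths, which we call *strands*, of total weight $\sum_t\operatorname{per}X_t\ge\operatorname{per}W$. Hence every strand is optimal and the composite of the $\pi_t$ is $\sigma$. Since this holds for every choice, each $\pi_t$ is unique.

Take an optimal path with the fewest jumps between given endpoints. It never leaves a strand and later returns to it, because we could replace that detour by the strand. So it has at most $n-1$ jumps. ∎

The next lemma replaces the analysis of powers of a single matrix in [IM] by a statement about arbitrary products.

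**Lemma 3.2.** Let $n\ge2$ and $m=n^4(n!)^2$. Every product of $m$ singular matrices in $M_n(\mathbb T)$ can be written as $LR$, where $L$ is $n\times(n-1)$ and $R$ is $(n-1)\times n$.

*Proof.* Let $W=X_1\cdots X_m$. It suffices to choose an optimal path for each finite entry of $W$ so that some vertex $(t,i)$ is unused. We can then take $L$ to be $X_1\cdots X_t$ without column $i$, and $R$ to be $X_{t+1}\cdots X_m$ without row $i$.

For each finite entry, choose the optimal path whose vertex sequence is lexicographically least. We may assume that these paths use every vertex.

If two chosen paths meet in two layers, they agree between those layers. Otherwise we could replace the lexicographically larger segment by the smaller one. Thus each pair of paths merges or separates at no more than two steps. There are at most $n^2$ paths, so fewer than $n^4$ steps involve a merger or a separation.

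It follows that some block of $(n!)^2$ consecutive steps has neither. Within this block, the chosen paths run along $n$ disjoint *tracks*, each of which is optimal. Renumber the vertices in each layer so that track $i$ stays at vertex $i$.

At each step $t$ of the block, the identity permutation has finite weight. Since $X_t$ is singular, some $\sigma_t\ne\mathrm{id}$ has at least the same weight. By the pigeonhole principle, we can select exactly $n!$ steps having the same permutation $\sigma_t=\sigma$.

Follow $\sigma$ at the selected steps and the identity at the others. Since $\sigma^{n!}=\mathrm{id}$, this gives $n$ new paths across the block, the $i$th having the same endpoints as track $i$. Their total weight is at least that of the tracks. Each track is optimal, so each new path is optimal too.

Choose $i$ with $\sigma(i)\ne i$. In every chosen path that uses track $i$, replace that track by the $i$th new path. Vertex $i$ in the layer just after the first selected step is now unused. ∎

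## 4. Proof of Theorem D

### 4.1. A convexity lemma

**Lemma 4.1.** Let $\lambda_1\lambda_2\cdots$ be an infinite word over a finite alphabet, and put $P_i=P(\lambda_1\cdots\lambda_{i-1})$. There are an index $c$ and disjoint finite index sets $I_0,I_1$, neither containing $c$, such that:

- $\lambda_i=\lambda_c$ for all $i\in I_0\cup I_1$;
- $P_c\in\operatorname{conv}\{P_i:i\in I_e\}$ for both $e=0$ and $e=1$.

*Proof.* Let $d$ be the size of the alphabet and put $h=2d+2$. By (W2), the word has a factor $Y_h$, where $Y_0$ is a letter and $Y_l=Y_{l-1}w_lY_{l-1}$ for some words $w_l$.

Put $v_l=P(Y_{l-1}w_l)\in\mathbb R^d$. The displayed copies of $Y_0$ in $Y_h$ occupy distinct positions $i(S)$, indexed by subsets $S\subseteq\{1,\dots,h\}$, and
$$P_{i(S)}=P_{i(\varnothing)}+\sum_{l\in S}v_l.$$

Split $\{1,\dots,h\}$ into sets $J_0,J_1$ of size $d+1$. For each $e$, choose a nontrivial relation $\sum_{l\in J_e}a_lv_l=0$. Let $S=\{l:a_l>0\}$. Then
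$$\sum_{l\in J_e}|a_l|\big(P_{i(S\triangle\{l\})}-P_{i(S)}\big)=-\sum_{l\in J_e}a_lv_l=0.$$
Take $c=i(S)$ and $I_e=\{i(S\triangle\{l\}):l\in J_e\}$. ∎

### 4.2. Paths with few jumps

Fix $n$ and a uniformly recurrent word $s$ over a finite alphabet $\Delta$. Put $\Gamma=\Delta\times\{0,1\}$. An unmarked word appearing inside a marked word is understood to carry the mark $0$ throughout.

For each factor $f$ of $s$, uniform recurrence lets us write a suffix of $s$ as
$$f\,r_1\,f\,r_2\,f\,r_3\cdots,\tag{2}$$
where the $r_i$ belong to a finite set of nonempty words.

A *framed assignment* gives each $a\in\Gamma$ a matrix $X_a\in M_n(\mathbb T)$ and a permutation $\pi_a$ of finite weight in $X_a$. Jumps are defined relative to these permutations, as in Lemma 3.1. For a word $w$ over $\Gamma$, let $w^{[j]}$ be the matrix of maximum weights of paths with exactly $j$ jumps. Writing $\oplus$ for entrywise maximum, we have
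$$(ww')^{[j]}=\bigoplus_{a+b=j}w^{[a]}w'^{[b]}.\tag{3}$$

The matrix $w^{[0]}$ is monomial: it has exactly one finite entry in each row and each column. In particular, it is invertible.

Let $g(w)$ be the list of the permutations obtained by evaluating $w$ under all maps from $\Gamma$ to the symmetric group of degree $n$. The function $g$ has finitely many values. For each framed assignment, $g(w)$ determines the permutation underlying $w^{[0]}$.

**Observation.** Let $w=b_1\cdots b_h$, with the blocks $b_i$ taken from a fixed finite set of words. Label the $i$th block by
$$\lambda_i=\big(b_i,\ g(b_1\cdots b_{i-1})\big).$$
Fix a framed assignment. The jump-free path starting at $p$ collects, in block $i$, a weight depending only on $p$ and $\lambda_i$. So the finite entry in row $p$ of $w^{[0]}$ equals
$$\ell_p\big(P(\lambda_1\cdots\lambda_h)\big),\tag{4}$$
where the linear form $\ell_p$ does not depend on $w$.

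Write $w\equiv_jw'$ if $w^{[l]}=w'^{[l]}$ for all $l\le j$ and all framed assignments. By (3), this is a congruence.

**Lemma 4.2.** For every $j\ge0$, some factor of $s$ has distinct markings $U\equiv_jV$.

*Proof.* Let $j=0$, and use single letters as blocks. By the observation, the $\equiv_0$-class of $w$ is determined by $g(w)$ and the vector counting its labels. For words of length $N$, the number of possibilities is bounded by a polynomial in $N$. A factor of length $N$ has $2^N$ markings, so two of them are equivalent when $N$ is large.

Now let $j\ge1$, and let $U\equiv_{j-1}V$ be distinct markings of a factor $f$. Take a decomposition (2), put $b_i=Ur_i$, and label these blocks as in the observation. Apply Lemma 4.1 to the sequence of labels, obtaining $c,I_0,I_1$. Choose $M$ at least as large as all these indices.

Consider the words
$$W=C_1r_1C_2r_2\cdots C_Mr_M,$$
where $C_i=V$ for $i\in I_1$, and $C_i=U$ for $i\notin I_1\cup\{c\}$. The two choices $C_c=U$ and $C_c=V$ give distinct markings of the same factor of $s$. They are $\equiv_{j-1}$-equivalent. It remains to show that, under every framed assignment, $W^{[j]}$ does not depend on this choice.

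Expand $W^{[j]}$ using (3). The terms in which every $C_i$ receives fewer than $j$ jumps do not depend on the choice. In each remaining term, a single $C_i$ receives all $j$ jumps.

Put $A_i=(b_1\cdots b_{i-1})^{[0]}$ and $Y_C=C^{[j]}(U^{[0]})^{-1}$. Since $U^{[0]}=V^{[0]}$, the term in which $C_i$ receives all the jumps is $H_i(C_i)A_{M+1}$, where
$$H_i(C)=A_iY_CA_i^{-1}.$$

For $i\in I_0\cup I_1\cup\{c\}$, the labels agree, so the matrices $A_i$ have the same underlying permutation $\tau$. By (4),
$$H_i(C)(p,q)=\ell_p(P_i)+Y_C(\tau(p),\tau(q))-\ell_q(P_i).$$
This is either an affine function of $P_i$ or identically $-\infty$. The two convex combinations in Lemma 4.1 therefore give, entrywise,
$$H_c(U)\le\bigoplus_{i\in I_0}H_i(U),\qquad H_c(V)\le\bigoplus_{i\in I_1}H_i(V).$$

After multiplication by $A_{M+1}$, all the terms on the right occur in $W^{[j]}$ for both choices of $C_c$. So the term with index $c$ is redundant in both cases, and the other terms agree. ∎

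**Lemma 4.3.** Some factor of $s$ has distinct markings $U_0,U_1$ with the following property. Under every assignment in $M_n(\mathbb T)$, either their values are equal or at least one value is singular.

*Proof.* Take distinct markings $U_0\equiv_{n-1}U_1$, and suppose both values are nonsingular. By Lemma 3.1, every letter occurring in them has a nonsingular matrix. Frame these matrices by their maximizing permutations, and reassign all other letters to the identity matrix.

By Lemma 3.1 again, the value of $U_e$ is $\bigoplus_{j\le n-1}U_e^{[j]}$. Hence the two values agree. ∎

### 4.3. Induction on the matrix size

*Proof of Theorem D.* We use induction on $n$, for all finite alphabets at once. By (W2), we may assume that $s$ is uniformly recurrent.

For $n=1$, take a factor containing some letter twice. Put the mark $1$ on one occurrence or on the other. The resulting identity holds because $M_1(\mathbb T)$ is commutative.

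Let $n\ge2$. Take markings $U_0,U_1$ of a factor $f$ as in Lemma 4.3, and take $m$ as in Lemma 3.2. Choose a factor $f'f$ of $s$ such that $f'$ contains $2m$ disjoint copies of $f$. Let $E$ be a marking of $f'$ in which $m$ of these copies are marked as $U_0$ and the other $m$ as $U_1$.

As in (2), write a suffix of $s$ as
$$f'f\,r_1\,f'f\,r_2\cdots,$$
with all $r_i$ in a finite set $\mathcal R$. Regard $r_1r_2\cdots$ as an infinite word over the alphabet $\mathcal R$. By induction, $M_{n-1}(\mathbb T)$ satisfies a nontrivial identity
$$(r_a,e_a)\cdots(r_b,e_b)\approx(r_a,e'_a)\cdots(r_b,e'_b).\tag{5}$$
Define
$$U=\Big(\prod_{i=a}^bE\,U_{e_i}r_i\Big)E,\qquad V=\Big(\prod_{i=a}^bE\,U_{e'_i}r_i\Big)E.$$
These are distinct markings of the same factor of $s$.

Fix an assignment in $M_n(\mathbb T)$, and denote the values of words by the words themselves. If $U_0=U_1$, then $U=V$.

Otherwise one of $U_0,U_1$ is singular. Cut the word $E$ into $m$ consecutive pieces, each containing a copy of this singular factor. Each piece is singular by Lemma 3.1, so $E=LR$ as in Lemma 3.2. Therefore
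$$U=L\Big(\prod_{i=a}^bR\,U_{e_i}r_iL\Big)R,\qquad V=L\Big(\prod_{i=a}^bR\,U_{e'_i}r_iL\Big)R.$$
Substituting the matrix $R\,U_erL\in M_{n-1}(\mathbb T)$ for the variable $(r,e)$ in (5) gives $U=V$. ∎

This completes the proofs of Theorems D and A.

## 5. Tropical representations in every Cartan type

We lift crystal elements to totally positive matrices over an ordered field, and then take the degrees of their entries.

### 5.1. Setting and quoted results

Order $K=\mathbb R(q)$ by taking $q$ positive and infinitely large. The degree map $\deg:K_{\ge0}\to\mathbb T$ is a semiring homomorphism. Consequently:

- taking entrywise degrees respects products of nonnegative matrices;
- the degree of a subtraction-free rational expression in positive elements depends only on their degrees, and is zero if all those degrees are zero.

Let $G$ be the group of $K$-points of the split adjoint group with simple roots $\alpha_i^\vee$. Let $T$ be its split maximal torus, and let $B^\pm=TU^\pm$ be the opposite Borel subgroups.

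The $i$th root homomorphism $SL_2\to G$ sends the upper and lower unitriangular matrices with off-diagonal entry $t$ to $x_i(t)$ and $y_i(t)$. It sends $\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ to $\dot s_i$. For a Weyl group element $w$, let $\dot w$ be the product of the $\dot s_i$ along a reduced word.

For $\lambda\in\Lambda$ and $c\in K^\times$, define $c^\lambda\in T$ by
$$c^\lambda x_j(t)c^{-\lambda}=x_j\big(c^{\langle\lambda,\alpha_j^\vee\rangle}t\big).$$
For $\mathbf j=(j_1,\dots,j_m)$, put $x_{\mathbf j}(t)=x_{j_1}(t_1)\cdots x_{j_m}(t_m)$, and similarly for $y_{\mathbf j}$. Fix a reduced word $\mathbf i=(i_1,\dots,i_\ell)$ for the longest element $w_0$.

We use three known results.

**(P1) Change of reduced word** ([Lu2, §2], [BZ, §3]). The map $x_{\mathbf i}$ is injective on $K_{>0}^\ell$. For any two reduced words $\mathbf j,\mathbf j'$ of $w_0$, we have $x_{\mathbf j}(t)=x_{\mathbf j'}(t')$, where the $t'_k$ are subtraction-free rational expressions in $t$.

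**(P2) A positive representation.** There is a finite-dimensional representation $\rho$ of $G$, defined over $\mathbb R$, with a basis of weight vectors such that:

- every entry of $\rho(x_i(t))$ is a polynomial in $t$ with nonnegative coefficients;
- there is a weight $\nu$ of multiplicity one that is higher than all other weights, and $\langle\alpha_i,\nu\rangle>0$ for all $i$.

In simply laced type, take the irreducible module whose highest weight is the sum of the positive roots, with its canonical basis. Positivity is [Lu1, Theorem 22.1.7].

In general, the Lie algebra of $G$ is obtained by folding a simply laced Lie algebra. Its Chevalley generators are sums of Chevalley generators over the orbits of a diagram automorphism. Restrict the module just described to this subalgebra. The generators still act by nonnegative matrices. Simple roots restrict to simple roots, so the second property persists, and the weights lie in the root lattice. Hence the module integrates to $G$.

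Order the basis by decreasing height of weights, so that $\rho(B^+)$ is upper triangular.

For the third result, we use Kashiwara's tensor convention, as in [CGM]. Thus
$$\varepsilon_i(b\otimes b')=\max\big(\varepsilon_i(b),\ \varepsilon_i(b')-\langle\operatorname{wt}b,\alpha_i^\vee\rangle\big),$$
and $f_i$ acts on the first factor exactly when $\varphi_i(b)>\varepsilon_i(b')$.

The elementary crystal $B_j$ has elements $b_j(r)$, for $r\in\mathbb Z$. The element $b_j(r)$ has weight $r\alpha_j$, with $\varepsilon_j=-r$, $\varphi_j=r$ and $f_jb_j(r)=b_j(r-1)$. For $i\ne j$ it has $\varepsilon_i=\varphi_i=-\infty$. The one-element crystal $\{\mathsf t_\lambda\}$ has weight $\lambda$ and all $\varepsilon_i=\varphi_i=-\infty$.

**(P3) Kashiwara's embedding** ([Ka]; also [BS, Chapter 12], in the opposite convention). There is an injection
$$\iota:B(\lambda)\to B_{i_1}\otimes\cdots\otimes B_{i_\ell}\otimes\{\mathsf t_\lambda\}$$
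that sends $b_\lambda$ to $b_{i_1}(0)\otimes\cdots\otimes b_{i_\ell}(0)\otimes\mathsf t_\lambda$. It preserves $\operatorname{wt}$, $\varepsilon_i$ and $\varphi_i$, and $\iota(f_ib)=f_i\iota(b)$ whenever $f_ib$ is defined.

### 5.2. Recovering the degrees of parameters

We first record a commutation formula. Given $i$, $\xi$ and $x_{\mathbf j}(t)$, put
$$D_k=1+\xi\sum_{r\le k,\ j_r=i}t_r\qquad(0\le k\le m).$$
If all $D_k$ are nonzero, then
$$y_i(\xi)\,x_{\mathbf j}(t)=x_{\mathbf j}(t')\,y_i(\xi D_m)\,D_m^{-\alpha_i},\qquad
t'_k=\begin{cases}t_k/(D_{k-1}D_k)&\text{if }j_k=i,\\ t_kD_k^{-\langle\alpha_i,\alpha_{j_k}^\vee\rangle}&\text{if }j_k\ne i.\end{cases}\tag{6}$$

To check this, move $y_i(\xi D)D^{-\alpha_i}$ to the right, one factor at a time. For $j\ne i$, the elements $y_i$ and $x_j$ commute. For $j=i$, put $D'=D+\xi t$ and use
$$\begin{pmatrix}1/D&0\\ \xi&D\end{pmatrix}\begin{pmatrix}1&t\\0&1\end{pmatrix}=\begin{pmatrix}1&t/(DD')\\0&1\end{pmatrix}\begin{pmatrix}1/D'&0\\ \xi&D'\end{pmatrix}.$$

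We also use the $SL_2$ identity
$$y_i(\xi)=x_i(\xi^{-1})\,\dot s_i\,\xi^{\alpha_i}\,x_i(\xi^{-1}).\tag{7}$$

The next lemma is a form of the chamber ansatz.

**Lemma 5.1.** Let $u=x_{\mathbf i}(t)$ with $t\in K_{>0}^\ell$. The matrix $\deg\rho(u)$ determines $\deg t_1,\dots,\deg t_\ell$.

*Proof.* Suppose $s_iw>w$, so that $x_i(c)\dot wB^+=\dot wB^+$ for all $c$. For positive parameters, (6) and (7) give
$$y_i(\xi)x_{\mathbf j}(t)\dot wB^+=x_{\mathbf j}(t')\,x_i\big(1/(\xi D_m)\big)\,\dot s_i\dot wB^+,$$
and the new parameters are subtraction-free in the old ones.

From now on, let $\mathbf j$ be the reverse of $\mathbf i$. Iterating the last formula gives a subtraction-free map $R$ such that
$$y_{\mathbf j}(\xi)B^+=x_{\mathbf i}(R(\xi))\,\dot w_0B^+\qquad(\xi\in K_{>0}^\ell).$$

The same argument with $x$ and $y$ interchanged gives a positive $\xi$ with $uB^-=y_{\mathbf j}(\xi)\dot w_0B^-$. Multiplying on the right by $\dot w_0$ yields
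$$u\dot w_0B^+=y_{\mathbf j}(\xi)B^+.$$
The stabilizer of $\dot w_0B^+$ in $U^+$ is trivial, so (P1) gives $t=R(\xi)$. It therefore suffices to recover the degrees of the $\xi_k$.

Put $w_k=s_{j_1}\cdots s_{j_k}$ and $Y_k=y_{j_1}(\xi_1)\cdots y_{j_k}(\xi_k)$. Consider the two sequences of flags $u\dot w_kB^+$ and $Y_kB^+$, for $0\le k\le\ell$. They have the same endpoints, and in each sequence the $k$th step has relative position $s_{j_k}$. Since $\mathbf j$ is reduced, the Bruhat decomposition shows that the two sequences coincide. Thus $Y_k\in u\,n_kU^+$ for some $n_k\in\dot w_kT$.

By (7) and uniqueness in the Bruhat decomposition,
$$n_k=\dot s_{j_1}\xi_1^{\alpha_{j_1}}\cdots\dot s_{j_k}\xi_k^{\alpha_{j_k}}.$$
Let $v$ and $v_k$ be the basis vectors of weights $\nu$ and $w_k\nu$. Then
$$n_kv=\kappa_k\prod_{r\le k}\xi_r^{e_{rk}}\;v_k,$$
where $\kappa_k\in\mathbb R^\times$ and the integers $e_{rk}$ do not depend on $\xi$, and $e_{kk}=\langle\alpha_{j_k},\nu\rangle>0$.

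The coefficient of $v$ in $Y_kv=u\,n_kv$ is $1$. Hence
$$\deg\rho(u)_{v,v_k}=-\sum_{r\le k}e_{rk}\deg\xi_r.$$
This triangular system determines all the $\deg\xi_k$. ∎

### 5.3. Lifting crystal elements

A *string* is a finite tensor product $c$ of elements $b_j(r)$ and $\mathsf t_\lambda$ in which every index $j\in I$ occurs. Let its elementary factors be $b_{j_1}(r_1),\dots,b_{j_m}(r_m)$. Let $\mu_k$ be the total weight of all factors to the left of the $k$th elementary factor, and put
$$a_k=-r_k-\langle\mu_k,\alpha_{j_k}^\vee\rangle.$$

The tensor rule gives $\varepsilon_i(c)=\max\{a_k:j_k=i\}$. It also shows that $f_i$ acts at the last index $p$ with $j_p=i$ that attains this maximum. Hence $f_i$ changes the numbers $a_k$ as follows:
$$a_k\mapsto\begin{cases}a_k&\text{if }k<p,\\ a_k+1&\text{if }k=p,\\ a_k+\langle\alpha_i,\alpha_{j_k}^\vee\rangle&\text{if }k>p.\end{cases}\tag{8}$$

A *lift* of $c$ is an element $x_{\mathbf j}(t)\in U^+$ with $t_k>0$ and $\deg t_k=a_k$ for all $k$. By definition, the lifts of $c\otimes c'$ are exactly the elements
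$$u\,q^{-\operatorname{wt}c}\,u'\,q^{\operatorname{wt}c},\tag{9}$$
where $u$ lifts $c$ and $u'$ lifts $c'$.

**Lemma 5.2.** If strings $c,c'$ have a common lift, then so do $f_ic$ and $f_ic'$.

*Proof.* Let $u=x_{\mathbf j}(t)$ be a lift of $c$, and put $S=\sum_{j_r=i}t_r$. The number $S$ depends only on $u$. Indeed, it is the image of $u$ under the homomorphism $U^+\to K$ sending $x_j(t)$ to $\delta_{ij}t$.

Apply (6) with $\xi=(q^{-1}-1)/S$. Then
$$D_k=\frac1S\Big(q^{-1}\sum_{r\le k,\ j_r=i}t_r+\sum_{r>k,\ j_r=i}t_r\Big)>0.$$
With $p$ as in (8), we have $\deg D_k=0$ for $k<p$ and $\deg D_k=-1$ for $k\ge p$. Comparing (6) with (8) shows that $x_{\mathbf j}(t')$ is a lift of $f_ic$.

But $x_{\mathbf j}(t')$ is the unique $u'\in U^+$ with $y_i(\xi)u\in u'B^-$. It therefore depends only on $u$ and $i$. If $u$ also lifts $c'$, the same element lifts $f_ic'$. ∎

**Lemma 5.3.** For all $b,b'\in\mathrm{Pl}(\Phi)$, the strings $\iota(b)\otimes\iota(b')$ and $\iota(bb')$ have a common lift.

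*Proof.* Let
$$\mathcal U=\{x_{\mathbf i}(t): t_k>0\text{ and }\deg t_k=0\text{ for all }k\}.$$
For every dominant $\mu$, this is the set of lifts of $\iota(b_\mu)$.

By (P1), $\mathcal U$ is unchanged if $\mathbf i$ is replaced by another reduced word for $w_0$. Every $j\in I$ ends such a word, and $x_j(t)x_j(t')=x_j(t+t')$. Consequently
$$\mathcal U\,x_j(t')\subseteq\mathcal U\quad\text{whenever }t'>0\text{ and }\deg t'\le0.\tag{10}$$

First suppose that $b\otimes b'$ is of highest weight. Then so are $b$ and $bb'$. For the string $\iota(b)\otimes\iota(b')$, the first $\ell$ numbers $a_k$ are zero. The others are at most zero, because every $\varepsilon_i$ vanishes on this string. By (10), each of its lifts lies in $\mathcal U$, and so also lifts $\iota(bb')$.

Every $b\otimes b'$ is obtained from the highest weight element of its component by a sequence of operators $f_i$. By (P3) and the definition of the plactic product, both maps
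$$b\otimes b'\mapsto\iota(b)\otimes\iota(b'),\qquad b\otimes b'\mapsto\iota(bb')$$
commute with these operators. The general case now follows from Lemma 5.2. ∎

*Proof of Theorem B.* For $b\in\mathrm{Pl}(\Phi)$, choose a lift $u$ of $\iota(b)$ and set
$$\Theta(b)=\deg\rho\big(u\,q^{-\operatorname{wt}b}\big).$$
By (P2), this upper triangular tropical matrix does not depend on the lift.

Take a common lift $u''$ from Lemma 5.3. By (9), there are lifts $u$ of $\iota(b)$ and $u'$ of $\iota(b')$ such that
$$u''q^{-\operatorname{wt}(bb')}=\big(uq^{-\operatorname{wt}b}\big)\big(u'q^{-\operatorname{wt}b'}\big).$$
Both factors have nonnegative matrices under $\rho$. Taking degrees gives $\Theta(bb')=\Theta(b)\Theta(b')$.

Append to $\Theta(b)$ a diagonal block listing the coordinates of $\operatorname{wt}b$ in a basis of $\Lambda$. This gives a homomorphism into $UT_N(\mathbb T)$, with $N=\dim\rho+\operatorname{rank}\Lambda$.

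It remains to prove injectivity. The image of $b\in B(\lambda)$ determines $\operatorname{wt}b$, and hence $\deg\rho(u)$. By Lemma 5.1, it determines the numbers $a_k$ of the string $\iota(b)$. These determine $r_1,\dots,r_\ell$ in turn, and then $\lambda=\operatorname{wt}b-\sum_kr_k\alpha_{i_k}$. So the image determines $\iota(b)$, and therefore $b$. ∎

*Proof of Corollary C.* By Theorem B, every listed monoid embeds in some $M_N(\mathbb T)$. It therefore satisfies a nontrivial identity, by Theorem D. By Theorem A, it suffices to show that its variety contains the bicyclic monoid.

For item 1, formula (1) shows that
$$(\varepsilon,\varphi)\mapsto\begin{pmatrix}\varepsilon-\varphi&\varepsilon\\-\infty&0\end{pmatrix}$$
embeds the bicyclic monoid in $UT_2(\mathbb T)$, and hence in $UT_n(\mathbb T)$ and $M_n(\mathbb T)$ for $n\ge2$.

For item 2, suppose $B$ has an edge labelled $i$. By the tensor rule, $b\mapsto(\varepsilon_i(b),\varphi_i(b))$ is a homomorphism from $\mathrm{Pl}(B)$ to the bicyclic monoid. The two ends of a maximal $i$-labelled path of length $m\ge1$ map to $(0,m)$ and $(m,0)$. These generate a copy of the bicyclic monoid. ∎

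## 6. Comparison with quasi-crystals

For $n\ge3$, the monoid $\mathrm{hypo}(\mathcal C_n)$ satisfies only trivial identities [CGM, §9.5], so it is finitely based. Corollary C shows that it is not a quotient of any subsemigroup of $\mathrm{Pl}(\Phi)$, for any finite root system $\Phi$. In type $A$, by contrast, the hypoplactic monoid is a quotient of the plactic monoid.

For the remaining case $n=2$, it is shown in [CGM, §9.5] that every identity $u\approx v$ of $\mathrm{hypo}(\mathcal C_2)$ satisfies three conditions:

1. $P(u)=P(v)$;
2. for each letter, the prefixes of $u$ and $v$ before its first occurrence have the same vector $P$;
3. for each letter, the suffixes after its last occurrence have the same vector $P$.

These conditions describe the identities of the Baxter monoid [CMR]. We show that they are also sufficient.

**Proposition 6.1.** The identities of $\mathrm{hypo}(\mathcal C_2)$ are exactly those satisfying conditions 1–3. They have a finite basis.

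*Proof.* A *swap* is a pair of words $(p\,ab\,r,\ p\,ba\,r)$ in which the letters $a,b$ both occur in $p$ and both occur in $r$. As identities, all swaps follow from the finitely many, up to renaming, with $|p|,|r|\le4$.

*Conditions 1–3 imply derivability by swaps* (compare [CMR]). Let $p$ be the longest common prefix of $u\ne v$. Write $v=pyv'$ and $u=pczyu'$, where $y,z$ are letters and $y$ does not occur in $cz$.

The displayed $y$ has the same number of earlier $y$'s in both words, but a different position. By conditions 1–3, it is neither the first nor the last $y$. The displayed $z$ in $u$ is preceded by fewer $y$'s than the corresponding occurrence of $z$ in $v$. So it is neither the first nor the last $z$. We may therefore swap $zy$. Swaps preserve conditions 1–3, and repeating this step transforms $u$ into $v$.

*Swaps hold in $\mathrm{hypo}(\mathcal C_2)$.* Substituting words into a swap gives a sequence of swaps of letters. So it suffices to consider a swap $(w,w')$ over $\{1,2,\bar2,\bar1\}$.

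By [CGM, §9.1], $\ddot\varepsilon_1=\infty$ exactly when a letter of $\{1,\bar2\}$ precedes a letter of $\{2,\bar1\}$. Otherwise $\ddot\varepsilon_1$ counts the letters $2$ and $\bar1$. Likewise $\ddot\varepsilon_2=\infty$ exactly when a $2$ precedes a $\bar2$, and otherwise it counts the letters $\bar2$. The words $w,w'$ have the same letter counts and the same subsequences of length two. So they have the same weight and the same $\ddot\varepsilon_i$.

If $0<e=\ddot\varepsilon_i(w)<\infty$, then $\ddot e_i^{\,e}$ acts on both words by the same substitution of letters for letters. It produces a swap of the same length and higher weight, whose words are congruent exactly when $w,w'$ are. Repeating this, we may assume that $\ddot\varepsilon_1,\ddot\varepsilon_2\in\{0,\infty\}$. We may also assume that $a\ne b$.

If $\bar2$ occurs, then $\ddot\varepsilon_2=\infty$. So $2$ occurs, and $\ddot\varepsilon_1=\infty$. Both words are isolated, with the same weight and loops, and hence are congruent.

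Suppose $\bar2$ does not occur. Since $a\ne b$, one of $2,\bar1$ occurs, so $\ddot\varepsilon_1=\infty$. If $1\bar1$ or $2\bar1$ is a subsequence, then $\ddot\varepsilon_1$ remains infinite under every power of $\ddot f_2$. Both components are then $2$-labelled paths of the same length, starting at $w$ and $w'$, with a $1$-loop at every vertex. Again the words are congruent.

Otherwise all the letters $\bar1$ stand at the beginning, and $\{a,b\}=\{1,2\}$. The words then differ only inside a factor $1x2$ with $x\in\{1,2\}^*$. By [CGM, §9.4], $12^k1^l2$ is congruent to $1^{l+1}2^{k+1}$. Hence every such factor is congruent to its increasing rearrangement, and $w,w'$ are congruent. ∎

## References

[BEM] D. Bean, A. Ehrenfeucht, G. McNulty, Avoidable patterns in strings of symbols, *Pacific J. Math.* 85 (1979).

[BK] A. Berenstein, D. Kazhdan, Geometric and unipotent crystals II: From unipotent bicrystals to crystal bases, *Contemp. Math.* 433 (2007).

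[BS] D. Bump, A. Schilling, *Crystal Bases: Representations and Combinatorics*, World Scientific, 2017.

[BZ] A. Berenstein, A. Zelevinsky, Total positivity in Schubert varieties, *Comment. Math. Helv.* 72 (1997).

[CGM] A. J. Cain, R. P. Guilherme, A. Malheiro, Quasi-crystals for arbitrary root systems and associated generalizations of the hypoplactic monoid, arXiv:2301.00271.

[CGrM] A. J. Cain, R. D. Gray, A. Malheiro, Crystal monoids & crystal bases: rewriting systems and biautomatic structures for plactic monoids of types $A_n$, $B_n$, $C_n$, $D_n$, and $G_2$, arXiv:1412.7040.

[CHLS] Y. Chen, X. Hu, Y. Luo, O. Sapir, The finite basis problem for the monoid of two-by-two upper triangular tropical matrices, *Bull. Aust. Math. Soc.* 94 (2016).

[CMR] A. J. Cain, A. Malheiro, D. Ribeiro, Identities and bases in the sylvester and Baxter monoids, arXiv:2106.00733.

[DJK] L. Daviaud, M. Johnson, M. Kambites, Identities in upper triangular tropical matrix semigroups and the bicyclic monoid, *J. Algebra* 501 (2018).

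[HLV] X. Hu, Y. Luo, M. Volkov, Laws for triangular matrices, arXiv:2608.28657.

[HZL] B. B. Han, W. T. Zhang, Y. F. Luo, Equational theories of upper triangular tropical matrix semigroups, *Algebra Universalis* 82 (2021).

[IM] Z. Izhakian, G. Merlet, Semigroup identities of tropical matrices through matrix ranks, arXiv:1806.11028.

[JK] M. Johnson, M. Kambites, Tropical representations and identities of plactic monoids, *Trans. Amer. Math. Soc.* 374 (2021), 4423–4447.

[JY] J. Jiao, M. Yue, The finite basis problem and subvariety intervals for max-plus matrix semirings, arXiv:2610.20257.

[Ka] M. Kashiwara, The crystal base and Littelmann's refined Demazure character formula, *Duke Math. J.* 71 (1993).

[Li] P. Littelmann, A plactic algebra for semisimple Lie algebras, *Adv. Math.* 124 (1996).

[Lo] M. Lothaire, *Algebraic Combinatorics on Words*, Cambridge University Press, 2002.

[Lu1] G. Lusztig, *Introduction to Quantum Groups*, Birkhäuser, 1993.

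[Lu2] G. Lusztig, Total positivity in reductive groups, in *Lie Theory and Geometry*, Birkhäuser, 1994.

[MR] B. Marsh, K. Rietsch, Parametrizations of flag varieties, *Represent. Theory* 8 (2004).

[Na] T. Nakashima, Geometric crystals on Schubert varieties, arXiv:math/0303087.

[Pa] F. Pastijn, Polyhedral convex cones and the equational theory of the bicyclic semigroup, *J. Aust. Math. Soc.* 81 (2006).

[Sa] M. V. Sapir, Problems of Burnside type and the finite basis property in varieties of semigroups, *Izv. Akad. Nauk SSSR Ser. Mat.* 51 (1987).

[Shi] Y. Shitov, A semigroup identity for tropical $3\times3$ matrices, arXiv:1406.2601.

[Shn] L. M. Shneerson, On the axiomatic rank of varieties generated by a semigroup or monoid with one defining relation, *Semigroup Forum* 39 (1989).

[Zi] A. I. Zimin, Blocking sets of terms, *Mat. Sb.* 119 (1982).
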